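\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quantum critical behavior of disordered itinerant ferromagnets with SU($N$) symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature ferromagnetic transition is studied in weakly disordered metals whose fermions have $N$ equivalent flavors. For $N\geq3$ a cubic invariant is expected to make the transition first order. We show that in dimensions $2<d<4$ the diffusive modes override this invariant. In an open range of parameters the transition is continuous for every $N$, with the exponents $\beta=2/(d-2)$, $\delta=d/2$ and $\gamma=1$ previously known for $N=2$. For $2<d\leq3$ we prove that the scaling part of the effective potential has a single local minimum, and that all $N$ exchange levels are different there. The symmetry thus drops from SU($N$) to U$(1)^{N-1}$ in one step, with universal ratios between the flavor polarizations. The potential is derived at one-loop order in a model with a small parameter. The results extend to the innermost critical region if higher orders produce only flavor-independent logarithmic corrections.
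\end{abstract}

\maketitle

\section{Introduction}
\label{sec:I}

Quantum phase transitions in metals often escape a Landau description, because the order parameter couples to particle-hole excitations that are gapless at zero temperature. The ferromagnetic transition is the best studied example. Hertz's theory~\cite{Hertz} made it continuous, with mean-field exponents. In clean metals the soft modes were later found to drive it first order~\cite{BKV}. With nonmagnetic disorder these modes are diffusive, and Kirkpatrick and Belitz~\cite{KB} showed that they add a positive term $|m|^{1+d/2}$ to the free energy, where $m$ is the magnetization. For $2<d<4$ they obtained a continuous transition with $\beta=2/(d-2)$, $\delta=d/2$, $\gamma=1$, $\nu=1/(d-2)$ and $z=d$. Belitz, Kirkpatrick, Mercaldo and Sessions~\cite{BKMS} then kept the diffusive modes explicitly and found logarithmic corrections to these power laws. The preasymptotic behavior and the crossover from the clean case have also been worked out~\cite{KB14,Sang}. References~\cite{Brando,KB26} describe the present state of the subject.

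These results concern two fermion species and an SU(2) symmetry. Multivalley conductors and alkaline-earth atomic gases have $N>2$ species, with an approximate or nearly exact SU($N$) symmetry~\cite{CazalillaRey}. The order parameter $M$ is then a traceless Hermitian matrix, and two features without a counterpart at $N=2$ appear. First, $\tr M^3$ is allowed in the free energy. Cazalilla, Ho and Ueda~\cite{CHU} concluded that at the mean-field level the transition is generically first order, and later work on clean gases has supported this~\cite{Pera,Huang}. Second, there are many inequivalent ordered states, and the theory has to select one. A quartic Landau polynomial allows at most three different eigenvalues of $M$ and normally selects two~\cite{Li}. Complete symmetry breaking has been envisaged as the end of a cascade of transitions~\cite{CHU}. Disordered critical metals with a matrix order parameter have been studied in $d=2$~\cite{Nosov}, but we are not aware of a determination of the order of the transition, or of the ordered state, in a disordered metal with $N\geq3$.

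In this paper we address both questions. If $x_1,\ldots,x_N$ are the eigenvalues of $M$, the diffusive modes contribute a term proportional to
\begin{equation}
\sum_{a<b}|x_a-x_b|^{1+d/2}
\label{eq:pair}
\end{equation}
to the free energy. For $d<4$ this is larger than the cubic invariant at small $M$. We obtain an explicit condition under which the transition is continuous, and the quantum critical point of Ref.~\cite{KB} then exists for every $N$. The term (\ref{eq:pair}) also selects the ordered state. Our main result is that for $2<d\leq3$ this state is unique and has no degenerate eigenvalues at all. In $d=3$, for instance, the flavor polarizations just beyond the transition are in the ratio $1:0:-1$ for $N=3$, instead of the Landau ratio $2:-1:-1$, and in the ratio $1:0.553:-0.553:-1$ for $N=4$.

Our statements are of three kinds. The effective potential follows from a one-loop calculation, whose range of validity we estimate by power counting. The statements about its minima are proved for all $N$. The extension to the innermost critical region, where the loop expansion fails already for $N=2$, depends on a hypothesis that we state but do not derive.

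The paper is organized as follows. Section~\ref{sec:II} defines the model and derives the effective potential. In Sec.~\ref{sec:III} we determine the order of the transition, the ordered state and the critical exponents, and we delimit the range of validity. Section~\ref{sec:IV} discusses theoretical and experimental aspects. Appendix~\ref{app:A} treats spatial modulations of the order parameter, and Appendix~\ref{app:B} proves an inequality needed in Sec.~\ref{sec:III}.

\section{Model and Effective Potential}
\label{sec:II}

We first define a model in which the loop expansion has a small parameter. We then integrate out the fermions and the Gaussian fluctuations of the order parameter, and examine the coefficients of the resulting potential. Throughout, $T=0$ unless stated otherwise, $\hbar=1$, $\int_q=\int d^dq/(2\pi)^d$, and
\begin{equation}
p\equiv(d-2)/2,\qquad 0<p<1 .
\end{equation}

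\subsection{The model}

The partition function is $\int D\bar\psi\,D\psi\,e^{-S_0-S_{\rm int}}$, with
\begin{align}
S_0&=\int d\tau\,d{\bf r}\sum_{a=1}^N\bar\psi_a\big[\partial_\tau+\epsilon(-i\nabla)+v({\bf r})-\mu\big]\psi_a ,\\
S_{\rm int}&=-\frac U2\int d\tau\int_q\hat u(q)\,\tr\big[s({\bf q})\,s(-{\bf q})\big],\qquad
\hat u(q)=\frac1{1+R^2q^2}.
\end{align}
Here $s_{ab}=\bar\psi_b\psi_a-N^{-1}\delta_{ab}\sum_c\bar\psi_c\psi_c$ is the flavor density. The potential $v$ is Gaussian white noise and is the same for all flavors, so that each sample is SU($N$) invariant. It gives rise to a mean free time $\tau_{\rm el}$, a mean free path $\ell$, and a diffusion coefficient $D$. We denote by $N_F$ the density of states per flavor at the Fermi level.

We take $k_F\ell\gg1$ and $R\gg\ell$. A large interaction range is a familiar way of controlling fluctuations~\cite{VLP,Dzero}. Here it also confines the relevant wavenumbers to the diffusive regime. We place $\mu$ near, but not at, a smooth absolute maximum of the density of states. The quartic Landau coefficient is then positive, and the cubic one is small but nonzero.

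\subsection{Order parameter theory}

A Hubbard-Stratonovich transformation replaces $S_{\rm int}$ by
\begin{equation}
\int d\tau\,d{\bf r}\,\Big\{\frac1{2U}\tr\big[M^2+R^2(\nabla M)^2\big]-\bar\psi M\psi\Big\}.
\end{equation}
We expand about $M={\rm diag}(x_1,\ldots,x_N)$ with $\sum_ax_a=0$, and write $x_{ab}=x_a-x_b$. The $x_a$ will be called exchange levels. The excess density of flavor $a$ is $m_a=x_a/U$.

Without fluctuations, flavor $a$ simply has the chemical potential $\mu+x_a$. The free energy density is
\begin{equation}
f_0=\sum_a\Big[\frac12\Big(\frac1U-N_F\Big)x_a^2-\frac{u_3}3x_a^3+\frac{u_4}4x_a^4\Big],
\label{eq:f0}
\end{equation}
with $u_3=N_F'/2$ and $u_4=-N_F''/6>0$, where primes denote energy derivatives. Higher powers are unimportant for $|x_a|\ll\epsilon_F$.

The Gaussian kernel of the fluctuation $\delta M_{ab}$ is $1/U\hat u(q)-\Pi_{ab}$, where $\Pi_{ab}$ is the disorder-averaged polarization function. For Matsubara frequencies $\Omega>0$ the impurity ladder gives~\cite{AA}
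\begin{equation}
\Pi_{ab}(q,\Omega)=N_F\,\frac{c_{ab}}{\Omega+c_{ab}},\qquad c_{ab}=Dq^2+ix_{ab},
\label{eq:Pi}
\end{equation}
and $\Pi_{ab}(q,-\Omega)$ is the complex conjugate. The diagonal components do not depend on the $x_a$. The same would be true of a flavor-singlet interaction, which is why we have omitted one. With $r_q=1-N_FU\hat u(q)$, the off-diagonal components contribute
\begin{equation}
f_1=\frac1\pi\sum_{a<b}\int_q\int_0^\infty d\Omega\ \re\ln\frac{\Omega+r_qc_{ab}}{\Omega+c_{ab}} .
\end{equation}
We verify below that $r_q>0$ on both sides of the transition. The frequency integral is elementary,
\begin{equation}
\int_0^\Lambda d\Omega\,\ln\frac{\Omega+rc}{\Omega+c}
=(1-r)\,c\ln c-c\,\big[r\ln r+(1-r)(1+\ln\Lambda)\big]+O(1/\Lambda).
\end{equation}
The real part of the second term is independent of $x_{ab}$. Up to a constant, therefore,
\begin{equation}
f_1=\frac{N_FU}\pi\sum_{a<b}\int_q\hat u(q)\,\re\big(c_{ab}\ln c_{ab}\big).
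\label{eq:f1}
\end{equation}
For $N=2$ this is the known diffusive correction~\cite{AA,KB}. Modes outside the diffusive regime add terms that are analytic for $|x_{ab}|\tau_{\rm el}\ll1$, and we absorb them into the coefficients in Eq.~(\ref{eq:f0}).

\subsection{The coefficients}

With $y=Dq^2$ one has $\partial_x^2\re[(y+ix)\ln(y+ix)]=-y/(y^2+x^2)$. We separate off the value at $x=0$ and use $\sum_{a<b}x_{ab}^2=N\sum_ax_a^2$. Near the transition $N_FU$ may be replaced by unity in the prefactor of Eq.~(\ref{eq:f1}). The effective potential $f=f_0+f_1$ becomes
\begin{equation}
f=\frac{N_Ft}2\sum_ax_a^2+\sum_{a<b}\phi(x_{ab})+\sum_a\Big[-\frac{u_3}3x_a^3+\frac{u_4}4x_a^4\Big].
\label{eq:f}
\end{equation}
The control parameter is
\begin{equation}
t=\frac1{N_FU}-1-\varepsilon,\qquad
\varepsilon=\frac N{\pi N_F}\int_q\frac{\hat u(q)}{Dq^2}\sim\frac N{N_FDR^{d-2}} ,
\label{eq:t}
\end{equation}
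and the pair function is defined by $\phi(0)=\phi'(0)=0$ and
\begin{equation}
\phi''(x)=\frac1\pi\int_q\hat u(q)\,\frac{x^2}{Dq^2\,(D^2q^4+x^2)} .
\label{eq:phi}
\end{equation}
The number $\varepsilon$ is the small parameter of the theory. In $d=3$ it equals $N/(4\pi^2N_FDR)$. For $|t|<\varepsilon$ we have $N_FU=1-O(\varepsilon)<1$. This justifies the replacement just made and shows that $r_q>0$.

Equation~(\ref{eq:phi}) shows that $\phi$ is even and convex. Rescaling $q$ by $(|x|/D)^{1/2}$ gives
\begin{equation}
\phi''(x)=\kappa\,|x|^p\,Y(R^2|x|/D),\qquad
\kappa=\frac1{2(4\pi D)^{d/2}\,\Gamma(d/2)\sin(\pi p/2)} .
\label{eq:kappa}
\end{equation}
The function $Y$ is positive and decreasing, because $\hat u$ is, and $Y(s)=1-O(s)$ for small $s$. The value of $\kappa$ follows from $\int_0^\infty dy\,y^{p-1}/(1+y^2)=\pi/[2\sin(\pi p/2)]$. In $d=3$, $\kappa=1/(4\sqrt2\,\pi^2D^{3/2})$. For $|x|\ll D/R^2$ we thus have
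\begin{equation}
\phi(x)\simeq\frac{\kappa\,|x|^{2+p}}{(1+p)(2+p)},
\label{eq:power}
\end{equation}
which is the term announced in Eq.~(\ref{eq:pair}).

\section{The Critical Behavior}
\label{sec:III}

We begin with the order of the transition described by Eq.~(\ref{eq:f}), and reduce the search for the ordered state to a problem without parameters. We solve that problem next, and then obtain the exponents, the universal ratios, and the limit of many flavors. The last subsection deals with corrections to the one-loop potential.

\subsection{The order of the transition}
\label{subsec:order}

Let $u_3\neq0$ and $x_*=4|u_3|/3u_4$. The transition is continuous, and occurs at $t=0$, whenever
\begin{equation}
2N\phi(x_*)>u_4x_*^4 .
\label{eq:crit}
\end{equation}
To see this, note that convexity and $\sum_bx_b=0$ imply $\sum_b\phi(x_a-x_b)\geq N\phi(x_a)$. At $t=0$, therefore,
\begin{equation}
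f\geq\sum_a\Big[\frac N2\phi(x_a)-\frac{|u_3|}3|x_a|^3+\frac{u_4}4x_a^4\Big].
\label{eq:lower}
\end{equation}
For $|x_a|>x_*$ the quartic term exceeds the cubic one. For $0<|x_a|\leq x_*$ we use
\begin{equation}
\frac{\phi(x)}{|x|^3}=\kappa\,|x|^{p-1}\int_0^1ds\,(1-s)\,s^p\,Y(sR^2|x|/D),
\end{equation}
which decreases with $|x|$. The first term in Eq.~(\ref{eq:lower}) exceeds the cubic one in this whole interval if it does so at $x_*$, and this is condition (\ref{eq:crit}). Hence $f>0$ at $t=0$ for all $x\neq0$, and $f\to\infty$ at large $x$. It follows that $x=0$ is the only global minimum for $t\geq0$. For $t<0$ the origin is unstable, and the global minima tend to it as $t\to0^-$.

As $u_3\to0$, the left side of Eq.~(\ref{eq:crit}) vanishes as $x_*^{2+p}$ and the right side as $x_*^4$. The condition therefore holds in an interval of nonzero values of $u_3$, for any $N$ and any nonzero disorder. It is sufficient but not necessary. A large enough $u_3$ restores the first-order transition of the clean system.

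Assume Eq.~(\ref{eq:crit}) and let $t<0$. We put
\begin{equation}
x_a=x_0\,\xi_a,\qquad x_0=(N_F|t|/\kappa)^{1/p}.
\label{eq:x0}
\end{equation}
As $t\to0^-$, the ratio $f/(N_F|t|x_0^2)$ converges, uniformly on bounded sets, to
\begin{equation}
E(\xi)=\sum_{a<b}\frac{|\xi_a-\xi_b|^{2+p}}{(1+p)(2+p)}-\frac12\sum_a\xi_a^2,\qquad\sum_a\xi_a=0 .
\label{eq:E}
\end{equation}
For small $x$ we have $f\geq-N_F|t||x|^2/2+C|x|^{2+p}$ with $C>0$. The global minima of $f$, at which $f<0$, thus stay in a bounded region of $\xi$. Every limit point of them is a global minimum of $E$. The function $E$ contains no parameter other than $d$ and $N$.

\subsection{The ordered state}
\label{subsec:state}

The minima of $E$ have the following properties.

\medskip
\noindent{\bf Theorem.} {\it Let $N\geq2$ and $0<p<1$.

(i) At any local minimum of $E$, a value that is shared by $n\geq2$ of the $\xi_a$ has
\begin{equation}
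n<\frac{2p}{1-p}=\frac{2(d-2)}{4-d}.
\label{eq:mult}
\end{equation}

(ii) If $p\leq1/2$, that is $d\leq3$, then $E$ has exactly one local minimum $\xi^*$ up to permutations. Its components are all different, and the Hessian there is positive definite. In increasing order, $\xi_a^*=-\xi^*_{N+1-a}$.}
\medskip

We prove this in four steps.

{\it 1. Preliminaries.} For a given configuration define
\begin{equation}
w(y)=\frac{\sgn(y)\,|y|^{1+p}}{1+p},\qquad
W(y)=\sum_bw(y-\xi_b)-y,\qquad V(y)=\sum_b|y-\xi_b|^p ,
\end{equation}
so that $W'=V-1$ and $\partial E/\partial\xi_a=W(\xi_a)$. Since $\sum_aW(\xi_a)=0$, the constraint needs no Lagrange multiplier, and stationarity means $W(\xi_a)=0$ for all $a$. Put $\sigma_a=1-V(\xi_a)$. The function $E$ is twice continuously differentiable, and its Hessian form on vectors with $\sum_a\zeta_a=0$ is
\begin{equation}
Q(\zeta)=-\sum_{a,b}|\xi_a-\xi_b|^p\zeta_a\zeta_b-\sum_a\sigma_a\zeta_a^2 .
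\label{eq:Q}
\end{equation}
If $\xi_a=\xi_b$, the choice $\zeta_a=-\zeta_b=1$, with all other components zero, gives $Q=-2\sigma_a$. We call a stationary point {\it admissible} if $\sigma\leq0$ at each of its degenerate levels. Every local minimum is admissible.

At a stationary point $W$ vanishes at both ends of the gap between two adjacent levels, so the mean of $V$ over the gap is 1. Since $V$ is strictly concave in the gap, the two values of $\sigma$ at its ends have a positive sum. At an admissible point, a level adjacent to a degenerate level therefore has $\sigma>0$ and is nondegenerate.

We also need a fact about interpolation. Let $y_1<y_2<y_3$, let $P_h$ be the quadratic polynomial that agrees with a function $h$ at these points, and put $\Delta_k[h]=(h-P_h)'(y_k)$. This linear functional annihilates linear functions. If $h$ is continuously differentiable on $[y_1,y_3]$ and $h'''<0$ in the interior, then
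\begin{equation}
\Delta_1[h]<0,\qquad\Delta_2[h]>0 .
\label{eq:Rolle}
\end{equation}
Indeed, choose $c$ so that $h-P_h-c\prod_j(y-y_j)$ has vanishing derivative at $y_k$. By Rolle's theorem its third derivative vanishes at an interior point, so $c<0$. The derivative of the product is positive at $y_1$ and negative at $y_2$, which gives Eq.~(\ref{eq:Rolle}). Because $w'''(y)=p(p-1)|y|^{p-2}<0$, this applies to $h(y)=w(y-\xi_b)$ whenever $\xi_b\notin(y_1,y_3)$. Finally, if the $y_j$ are levels of a stationary point, then $P_W=0$, and $\Delta_k[W]=-\sigma$ at the level $y_k$.

{\it 2. Degenerate levels.} We show that Eq.~(\ref{eq:mult}) holds at every admissible point. The point $\xi=0$ has $\sigma=1$ and is not admissible, so there are at least two different levels. Consider a level of multiplicity $n\geq2$, and measure $y$ from it.

Suppose first that it has at least two other levels on one side. After a reflection if necessary, the nearest two are at $g$ and $Xg$, with $g>0$ and $X>1$. The one at $g$ is nondegenerate. With the nodes $(0,g,Xg)$, direct evaluation gives
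\begin{align}
(1+p)\,g^{-p}\,\Delta_1[w(y)]&=-1+\frac{X^p-1}{X-1}<-(1-p),\\
(1+p)\,g^{-p}\,\Delta_1[w(y-g)]&=p+\frac{(X-1)^p-1}X<2p .
\end{align}
Both inequalities follow from $s^p\leq1+p(s-1)$, used at $s=X$ and $s=X-1$. All other terms in $W$ contribute negatively to $\Delta_1[W]$, by Eq.~(\ref{eq:Rolle}). Hence
\begin{equation}
0\leq-(1+p)\,g^{-p}\,\sigma<2p-n(1-p),
\end{equation}
which is Eq.~(\ref{eq:mult}).

In the remaining case there is at most one level on each side, and these are nondegenerate. Let one be at $g>0$ and the other, if present, at $-g'$. The mean of $V$ over $(0,g)$ is then
\begin{equation}
1\geq\frac{n+1}{1+p}\,g^p+g'^p>g^p+g'^p=V(0),
\end{equation}
where $g'^p$ is omitted if the second level is absent. Thus $\sigma>0$, and this case does not occur. This proves (i). For $p\leq1/2$ the bound reads $n<2$, so no admissible point has a degenerate level.

{\it 3. Stability.} We show that $Q$ is positive definite at every stationary point with $N$ different levels. Let $g$ and $g'$ be the gaps to the left and right of $\xi_a$, and define
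\begin{equation}
s_a=\frac{g'g^p+g\,g'^p}{(1+p)(g+g')} .
\label{eq:s}
\end{equation}
For $a=1$ or $N$ the missing gap is taken to be infinite, so that, e.g., $s_1=g'^p/(1+p)$. We claim that
\begin{equation}
\sigma_a<s_a .
\label{eq:sigma}
\end{equation}
For an interior level use the nodes $(\xi_{a-1},\xi_a,\xi_{a+1})$. The term $b=a$ in $W$ contributes $-s_a$ to $\Delta_2[W]=-\sigma_a$, and all other terms contribute positively. For $a=1$, write $\sigma_1$ as the mean of $V(y)-V(\xi_1)$ over the first gap. The term $b=1$ gives $s_1$, and all other terms are negative. The case $a=N$ is the same.

In Appendix~\ref{app:B} we prove that, for any $N$ different points and $\sum_a\zeta_a=0$,
\begin{equation}
-\sum_{a,b}|\xi_a-\xi_b|^p\zeta_a\zeta_b\geq\sum_as_a\zeta_a^2 .
\label{eq:ineq}
\end{equation}
Equations~(\ref{eq:Q}), (\ref{eq:sigma}) and (\ref{eq:ineq}) give $Q(\zeta)>0$ for $\zeta\neq0$.

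{\it 4. Uniqueness.} Let $p\leq1/2$. Order the levels, and use the gaps $g_i=\xi_{i+1}-\xi_i\geq0$ as coordinates. Define the continuous functions
\begin{equation}
F_i(g)=\int_0^1ds\,V(\xi_i+sg_i),\qquad\text{so that}\qquad
W(\xi_{i+1})-W(\xi_i)=g_i\,(F_i-1).
\label{eq:F}
\end{equation}
A point is stationary if and only if $g_i(F_i-1)=0$ for all $i$. It is admissible if, in addition, $F_i\geq1$ whenever $g_i=0$. The admissible points are therefore the zeros at $\theta=0$ of the map of $\mathbb R^{N-1}$ with components
\begin{equation}
\Theta_i^\theta(g)=\min\big\{g_i,\ (1-\theta)F_i(g^+)+\theta g_i-1\big\},\qquad0\leq\theta\leq1 ,
\end{equation}
where $g^+$ is the componentwise positive part.

The two levels that bound gap $i$ already give $F_i\geq2g_i^p/(1+p)\geq g_i^p$. Hence all zeros lie in $[0,1]^{N-1}$, for every $\theta$. The Brouwer degree of $\Theta^\theta$ on $(-1,2)^{N-1}$ is thus independent of $\theta$. It equals 1, because $\Theta_i^1=g_i-1$.

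By step 2, every zero of $\Theta^0$ has all $g_i>0$. Near it, $\Theta_i^0=F_i-1$ is smooth. Linearizing the second relation in Eq.~(\ref{eq:F}) shows that ${\rm diag}(g)\,\partial F/\partial g$ is the Hessian operator of $E$ written in the gap coordinates. By step 3 its determinant is positive. Each zero therefore contributes $+1$ to the degree, and there is exactly one. It is the global minimum, which exists because $E\to\infty$ at large $\xi$. Since $E(-\xi)=E(\xi)$, uniqueness implies the reflection symmetry. This completes the proof.

\subsection{The magnetization, the susceptibilities, and the spin waves}

Sections~\ref{subsec:order} and \ref{subsec:state} together show that for $2<d\leq3$, up to a permutation of the flavors,
\begin{equation}
m_a=\frac1U\Big(\frac{N_F|t|}\kappa\Big)^{2/(d-2)}\Big[\xi_a^*+O\big(|t|^{(4-d)/(d-2)}\big)\Big].
\label{eq:m}
\end{equation}
The correction comes from the cubic term, whose relative size is $x_0^{1-p}$, and it is linear in that term because the Hessian is invertible. For small $|t|$ all $m_a$ are different. The unbroken symmetry is U$(1)^{N-1}$, and the Fermi surface splits into $N$ sheets. The cubic invariant vanishes at $\xi^*$ and enters only as a correction to scaling. For $3<d<4$ the scale $x_0$ is unchanged, and Eq.~(\ref{eq:mult}) shows that the number of different levels is at least proportional to $N$.

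A traceless diagonal field $h$ adds $-\sum_ah_ax_a/U$ to $f$. In the scaling limit the equation of state is
\begin{equation}
h_a=t\,x_a+\frac\kappa{N_F}\sum_bw(x_a-x_b).
\label{eq:eos}
\end{equation}
At $t=0$ the right side is the gradient of a strictly convex function and is homogeneous of degree $d/2$. The solution is unique, and scales as $|h|^{2/d}$ for every direction of $h$. For $t>0$ the linear susceptibility is $1/Ut$. Thus, for every $N$ and $2<d<4$,
\begin{equation}
\beta=2/(d-2),\qquad\delta=d/2,\qquad\gamma=1 .
\label{eq:exp}
\end{equation}
For $N=2$, Eq.~(\ref{eq:eos}) reduces to the equation of state of Ref.~\cite{KB}.

Because the theorem fixes the symmetry of $\xi^*$, small $N$ can be treated by hand. In $d=3$, where $x_0=32\pi^4N_F^2D^3t^2$, the conditions $W(\xi_a)=0$ give
\begin{equation}
\xi^*=\tfrac9{32}\,(-1,1)\quad(N=2),\qquad
\xi^*=\Big(\frac3{2+4\sqrt2}\Big)^2(-1,0,1)\quad(N=3).
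\end{equation}
For $N=4$ one has $\xi^*\propto(-1,-\rho,\rho,1)$, where $\rho\approx0.553$ is the root in $(0,1)$ of
\begin{equation}
\rho\,\big[(1-\rho)^{3/2}+(1+\rho)^{3/2}+2^{3/2}\big]=(1+\rho)^{3/2}+(2\rho)^{3/2}-(1-\rho)^{3/2}.
\end{equation}

In the ordered phase the $N-1$ longitudinal susceptibilities are $1/(U|t|\lambda_j)$, where the $\lambda_j>0$ are the eigenvalues of the Hessian of $E$. These are universal amplitude ratios. By homogeneity, $\xi^*$ is itself an eigenvector, with $\lambda=p$. For $N=3$ and $d=3$ the other eigenvector is $(1,-2,1)$, with $\lambda=(18\sqrt2-23)/14\approx0.175$.

Every off-diagonal component of $M$ is a Goldstone mode. By Eq.~(\ref{eq:Pi}) its kernel is $N_F[R^2k^2+\Omega/(\Omega+Dk^2+ix_{ab})]$ to leading order. There are therefore $N(N-1)/2$ spin-wave branches, with long-wavelength frequencies
\begin{equation}
\omega_{ab}(k)=|x_{ab}|\,R^2k^2 .
\label{eq:magnon}
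\end{equation}
Appendix~\ref{app:A} shows that the one-loop correction to the gradient energy is positive at all wavenumbers $k\ll1/R$. The homogeneous state is thus stable against small modulations.

\subsection{The limit of many flavors}

Put $\alpha=2+p$ and $\xi_a=[(1+p)/N]^{1/p}\,y_a$, and let $\varrho_N=N^{-1}\sum_a\delta_{y_a}$. Then $E$ is a positive multiple of ${\cal E}[\varrho_N]$, where
\begin{equation}
{\cal E}[\varrho]=\frac12\iint\Big[\frac{|y-y'|^\alpha}\alpha-\frac{|y-y'|^2}2\Big]d\varrho(y)\,d\varrho(y').
\end{equation}
This functional is known from aggregation models. Frank~\cite{Frank} proved that for $2<\alpha<3$ its minimizers among probability measures on the line are exactly the translates of one measure, whose density is proportional to $(y_{\max}^2-y^2)^{-(\alpha-1)/2}$ on $|y|<y_{\max}$.

The centered discrete minimizers converge weakly to this measure. Their energy is negative, which bounds their moments of order $\alpha$. They are therefore tight, their second moments converge along weakly convergent subsequences, and ${\cal E}$ is lower semicontinuous along these. Placing $N$ points at the quantiles of Frank's measure shows that the discrete minima tend to the continuum minimum. Every limit point is thus the centered minimizer.

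For $2<d<4$ and $N\to\infty$, taken after $t\to0^-$, the levels consequently fill a band with density proportional to
\begin{equation}
(\xi_{\max}^2-\xi^2)^{-d/4},\qquad
\xi_{\max}^{\,p}=\frac{\cos(\pi p/2)}{\pi N}\,B\Big(\frac12,\frac{1-p}2\Big),
\end{equation}
where $B$ is the beta function. The edge follows from the continuum stationarity condition $V(0)=1$. In $d=3$ this gives $N^2\xi_{\max}\approx1.39$, while the exact value for $N=3$ is $1.38$.

\subsection{The range of validity}
\label{subsec:range}

Let $x$ be a typical splitting and $L=(D/x)^{1/2}$. The singular part of $\phi$ comes from wavenumbers of order $1/L$, and the power law (\ref{eq:power}) requires $L\gg R$. Each additional loop carries a factor $N/(N_FDL^{d-2})$. It may also contain a further low-frequency order parameter propagator, which at these wavenumbers is enhanced by at most $(L/R)^2$. Up to logarithms, the expansion parameter is therefore
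\begin{equation}
{\cal G}=\varepsilon\,(L/R)^{4-d}.
\end{equation}
The same parameter results if one compares the one-loop gradient energy of Appendix~\ref{app:A} with the bare one at $k=1/L$. At fixed $N$, Eq.~(\ref{eq:x0}) gives $|t|\sim\varepsilon(R/L)^{d-2}$. The scaling results above are thus controlled in the window
\begin{equation}
\varepsilon^{2/(4-d)}\ll|t|\ll\varepsilon ,
\label{eq:window}
\end{equation}
which becomes arbitrarily wide, on a logarithmic scale, as $\varepsilon\to0$. This is a Ginzburg estimate, not a rigorous bound on the remainder. Inside the window the correlation length is still of order $R|t|^{-1/2}$.

Closer to the transition the one-loop gradient term takes over. The inverse order parameter propagator in the paramagnetic phase is
\begin{equation}
N_F\big[t+a_{d-2}k^{d-2}+R^2k^2+|\Omega|/Dk^2\big],
\label{eq:prop}
\end{equation}
with $a_{d-2}>0$ given in Appendix~\ref{app:A}. In the Gaussian approximation this yields $\nu=1/(d-2)$ and $z=d$ for all $N$. However, the higher loops are no longer small. For $N=2$, Ref.~\cite{BKMS} found that they multiply the amplitude of the nonanalytic term by a slowly varying function of the scale. The renormalization comes from wavenumbers much larger than $1/L$, which cannot resolve the splittings. This suggests the following hypothesis for general $N$: the leading singular part of $f$ remains $\sum_{a<b}\phi(x_{ab})$, with a single even function $\phi$ that is positive away from the origin and obeys
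\begin{equation}
\phi(sx)/\phi(x)\to s^{2+p}\qquad(x\to0^+,\ s>0).
\label{eq:hyp}
\end{equation}

Under this hypothesis the ordered state is unchanged. Define $x_0$ by $(1+p)(2+p)\phi(x_0)=N_F|t|x_0^2$. For a measurable function the convergence in Eq.~(\ref{eq:hyp}) is uniform for bounded $s$, and $x^3/\phi(x)\to0$~\cite{BGT}. Also, $\phi(x)/x^2\leq C|t|$ implies $x\leq C'x_0$ for small $x$. The reduction to Eq.~(\ref{eq:E}) in Sec.~\ref{subsec:order} then goes through as before. The exponents (\ref{eq:exp}) acquire slowly varying corrections, but these cancel in the ratios $m_a/m_b$. The limiting ratios are therefore independent of the form of the logarithmic corrections, which we have not determined.

\section{Discussion}
\label{sec:IV}

\subsection{Theoretical aspects}

We have extended the quantum critical point of disordered itinerant ferromagnets from SU(2) to SU($N$), and determined the state into which the system orders. Two conclusions of Landau theory fail along the way. A cubic invariant does not force a first-order transition, and the symmetry that survives is the smallest one an adjoint order parameter allows. Both failures can be traced to the exponent $1+d/2$ lying between 2 and 3. Being smaller than 3, it lets the pair term dominate the cubic one. It also makes $\phi''$ a concave function of $|x|$ with a cusp at the origin, which is what destabilizes degenerate levels. For $d>4$ the cubic term wins, so the continuous transition found in Ref.~\cite{KB} for $4<d<6$ does not generically extend to $N\geq3$.

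The idea that gapless fermions can defeat a cubic invariant is known from Dirac semimetals~\cite{FIQCP}. The mechanism here acts in a metal with a Fermi surface and requires diffusion. It is also distinct from the rounding of first-order transitions by spatial variations of the local transition point~\cite{Goswami}, since it is present in the disorder-averaged potential.

The theorem of Sec.~\ref{subsec:state} may be of independent interest. The continuum problem solved in Ref.~\cite{Frank} is convex in the measure, but a mixture of two $N$-point configurations is not an $N$-point configuration. Uniqueness for finite $N$ is known for pair potentials that are convex in the distance~\cite{CCH}. Ours, $|y|^\alpha/\alpha-y^2/2$, is not, which is why the proof proceeds through interpolation and degree theory.

At $T>0$ the frequency integral becomes a Matsubara sum, and $\phi$ is analytic at small $x$, with a positive quartic coefficient proportional to $T^{p-2}$. Within the one-loop potential Landau's argument then applies again. For $N\geq3$ the quantum critical point is thus the end point of a line of first-order transitions, whose discontinuity vanishes as $|u_3|T^{(6-d)/2}$. Just below this line there are at most three different levels, so for $N\geq4$ further transitions must occur on cooling. We have not studied the effect of thermal fluctuations on these statements.

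Several questions remain open. We have not derived the hypothesis (\ref{eq:hyp}). Rare regions and sample-specific fluctuations of the susceptibility~\cite{Narayanan,NAL} are not contained in the averaged potential, and they may matter below the window (\ref{eq:window}), as they may for $N=2$. Inhomogeneous states have been excluded only at small amplitude. For $3<d<4$ we have bounded the degeneracies but have not proved uniqueness.

\subsection{Experimental aspects}

The most direct test would be a flavor-resolved measurement of the populations near the onset of order. In three dimensions all polarizations should grow as $t^2$, in fixed ratios. For $N=3$ one flavor stays unpolarized to leading order while the other two move in opposite directions. For $N=4$ the ratios are $1:0.553:-0.553:-1$. A first-order transition into a state with two groups of flavors, as predicted for clean systems, would look very different. By Eq.~(\ref{eq:magnon}) the spin-wave stiffnesses carry the same information. For $N=3$ they are in the ratio $1:1:2$.

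Gases of $^{173}$Yb and $^{87}$Sr provide $N$ up to 6 and 10, respectively~\cite{CazalillaRey}. An optical speckle potential can be made the same for all nuclear spin states, and a lattice allows the slope of the density of states, and hence $u_3$, to be tuned. Reaching the Stoner instability in these gases remains a challenge. Their interactions are also of short range, so our small parameter is absent, and applying the results to them assumes universality. In multivalley conductors the splittings must exceed the intervalley scattering rate and the valley anisotropy of the interaction, since both break the SU($N$) symmetry.

\appendix
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{Spatial modulations of the order parameter}
\label{app:A}

In a static field $M({\bf r})$ that varies slowly on the scale $R$, the ladder (\ref{eq:Pi}) becomes
\begin{equation}
\Pi=N_F\big[1-\Omega\,(\Omega-D\nabla^2+i\ad M)^{-1}\big],\qquad(\ad M)\,A=[M,A].
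\end{equation}
For $N_FU\to1$ the one-loop functional is then, up to local terms from wavenumbers of order $1/R$,
\begin{equation}
\Phi_1[M]=-\int_0^\infty\frac{d\Omega}{2\pi}\,\Tr\ln\big(\Omega-D\nabla^2+i\ad M\big).
\end{equation}
It is real, because the operator maps Hermitian matrix fields to Hermitian matrix fields.

Let $M={\rm diag}(x_a)+\delta M({\bf r})$. Label the eigenvectors of $\ad\,{\rm diag}(x_a)$ by $j=(a,b)$, with eigenvalues $x_j=x_{ab}$. Let $B_k$ be the matrix of $\ad\delta M_k$ in this basis, where the $\delta M_k$ are normalized Fourier components. The second-order term in $\Phi_1$ is
\begin{equation}
-\frac12\sum_{\bf k}\sum_{j,j'}|(B_k)_{jj'}|^2\,\re I_{jj'}(k),\qquad
I_{jj'}(k)=\int_0^\infty\frac{d\Omega}{2\pi}\int_q
\frac1{[\Omega+D({\bf q}+{\bf k})^2+ix_j]\,[\Omega+Dq^2+ix_{j'}]} .
\end{equation}
We write the two factors as Laplace integrals over times $su$ and $s(1-u)$, and put $K=Dk^2u(1-u)$ and $y=ux_j+(1-u)x_{j'}$. The integrals over $q$ and $\Omega$ give
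\begin{align}
I_{jj'}(0)-I_{jj'}(k)&=\frac1{2\pi(4\pi D)^{d/2}}\int_0^1du\int_0^\infty\frac{ds}{s^{1+p}}\,e^{-isy}\big(1-e^{-sK}\big)\nonumber\\
&=\frac{|\Gamma(-p)|}{2\pi(4\pi D)^{d/2}}\int_0^1du\,\big[(K+iy)^p-(iy)^p\big].
\label{eq:stiff}
\end{align}
The real part is positive for $k\neq0$. Indeed, $\partial_K\re(K+iy)^p=p\re(K+iy)^{p-1}>0$, because $(1-p)\,|\arg(K+iy)|<\pi/2$. The second variation at wavevector ${\bf k}$ is therefore the second variation for a uniform perturbation, plus a positive term. At a minimum of the homogeneous potential it is positive for all $0<k\ll1/R$, even without the bare gradient term.

In the paramagnetic phase $y=0$ and $\sum_{j,j'}|(B_k)_{jj'}|^2=2N\tr\delta M_k^\dagger\delta M_k$. Equation~(\ref{eq:stiff}) then gives the coefficient in Eq.~(\ref{eq:prop}),
\begin{equation}
a_{d-2}=\frac{N\,|\Gamma(-p)|\,B(1+p,1+p)}{\pi(4\pi)^{d/2}N_FD},
\end{equation}
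which is $N/(32\pi N_FD)$ in $d=3$.

\section{Proof of Eq.~(\ref{eq:ineq})}
\label{app:B}

We use the representation
\begin{equation}
|y|^p=\int_0^\infty\big(1-e^{-\lambda|y|}\big)\,d\omega(\lambda),\qquad
d\omega(\lambda)=\frac p{\Gamma(1-p)}\,\frac{d\lambda}{\lambda^{1+p}} .
\end{equation}
Since $\sum_a\zeta_a=0$, the left side of Eq.~(\ref{eq:ineq}) is $\int d\omega\,\zeta^TC\zeta$, with the positive definite matrix $C_{ab}=e^{-\lambda|\xi_a-\xi_b|}$. For the level $a$ put $\theta=\lambda g$ and $\theta'=\lambda g'$. Averaging the representation over $0<y<g$ gives $g^p/(1+p)=\int d\omega\,\theta A(\theta)$, where
\begin{equation}
A(\theta)=\frac{\theta-1+e^{-\theta}}{\theta^2}=\int_0^1du\,(1-u)\,e^{-u\theta}.
\end{equation}
Equation~(\ref{eq:s}) becomes
\begin{equation}
s_a=\int d\omega\ \frac{A(\theta)+A(\theta')}{1/\theta+1/\theta'} .
\label{eq:sa}
\end{equation}
It suffices to compare the integrands at each $\lambda$.

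The inverse of $C$ is tridiagonal, as one checks by multiplication:
\begin{equation}
(C^{-1})_{aa}=\tfrac12(\coth\theta+\coth\theta'),\qquad
(C^{-1})_{a,a+1}=-\frac1{2\sinh\theta'} ,
\end{equation}
with $\coth\infty=1$ at the ends. Put $J(\theta)=\coth\theta+1/\sinh\theta=\coth(\theta/2)$. Using $2|\zeta_a\zeta_{a+1}|\leq\zeta_a^2+\zeta_{a+1}^2$, we find that $C^{-1}$ is bounded above by the diagonal matrix with entries $[J(\theta)+J(\theta')]/2$. Inversion reverses the order of positive matrices, so
\begin{equation}
\zeta^TC\zeta\geq\sum_a\frac{2\zeta_a^2}{J(\theta)+J(\theta')} .
\label{eq:Cbound}
\end{equation}

Both $A$ and $J$ are decreasing. Moreover $\theta A(\theta)\leq\tanh(\theta/2)$, because this inequality rearranges to $\theta\leq\sinh\theta$. Therefore
\begin{equation}
\big[A(\theta)+A(\theta')\big]\big[J(\theta)+J(\theta')\big]
\leq2\big[A(\theta)J(\theta)+A(\theta')J(\theta')\big]
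\leq2\Big(\frac1\theta+\frac1{\theta'}\Big).
\end{equation}
The first inequality is $[A(\theta)-A(\theta')][J(\theta)-J(\theta')]\geq0$. The result persists in the limit of one infinite gap, which covers the two outer levels. The coefficient of $\zeta_a^2$ in Eq.~(\ref{eq:Cbound}) is thus at least as large as the integrand in Eq.~(\ref{eq:sa}). Integration over $\lambda$ yields Eq.~(\ref{eq:ineq}).

\end{document}
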